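# $C^*$-algebras arising from Dyck shifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge-Dyck shift is defined by a finite directed graph, whose edges are opening brackets, closing brackets or neutral symbols, together with a list of the pairs of brackets that may be matched. We determine the Kirchberg algebras associated with the minimal $\lambda$-graph systems of these subshifts. They are exactly the unital UCT Kirchberg algebras whose K-groups are the cokernel and the kernel of a recursive endomorphism of a free abelian group. In particular, every recursively presented abelian group occurs as $K_0$, and the isomorphism problem for the algebras is $\Sigma^1_1$-complete. For arbitrary normal subshifts, the only restriction is that $K_1$ be free. We also prove that topological conjugacy and flow equivalence of mixing edge-Dyck shifts are undecidable.

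Keywords: $C^*$-algebra, subshift, $\lambda$-graph system, Dyck shift, K-theory, flow equivalence, undecidability.

Mathematics Subject Classification 2020: Primary 46L80; Secondary 37B10, 46L55, 03D35.

## 1. Introduction

A subshift over a finite alphabet $\Sigma$ is a closed shift invariant subset $\Lambda$ of $\Sigma^{\mathbb Z}$. It is determined by its language $B_*(\Lambda)$ of admissible words. When the language is regular, the subshift is presented by a finite labeled graph. The corresponding $C^*$-algebra is then a Cuntz–Krieger algebra, whose K-groups are the cokernel and the kernel of a finite square matrix. Matsumoto extended this picture to all subshifts by means of $\lambda$-graph systems $\mathfrak L$ and their $C^*$-algebras $\mathcal O_{\mathfrak L}$ ([Ma], [Ma2]).

Bracket languages are the basic nonregular examples. Krieger and Matsumoto computed the K-groups of the Cantor horizon $\lambda$-graph system of the Dyck shift in [KM]. In [Ma4], Matsumoto combined the bracket rule with a Markov chain rule. From the resulting Markov–Dyck shifts $D_A$ he obtained simple purely infinite $C^*$-algebras whose $K_0$-groups need not be finitely generated (cf. [Ma5]).

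The Cantor horizon system was later recognized as a case of a general construction. Every normal subshift $\Lambda$ has a minimal $\lambda$-graph system $\mathfrak L^{\min}_\Lambda$, and the K-groups of its $C^*$-algebra $\mathcal O_{\Lambda^{\min}}$ are invariants of flow equivalence ([KM2], [Ma6], [Ma7]). Several families of Markov–Dyck shifts have been classified up to flow equivalence or conjugacy ([CS], [KM3], [HK]).

These works lead to two questions. Which $C^*$-algebras can a Markov chain rule and a bracket rule produce? Can the subshifts so defined be effectively classified? We answer both for the Dyck shifts of finite type of Béal, Blockelet and Dima ([BBD], [BBD2]), which we use in their edge form.

A *Dyck graph* is a finite directed graph with edge set $\Sigma=\Sigma^-\sqcup\Sigma^0\sqcup\Sigma^+$, together with a relation $R\subset\Sigma^-\times\Sigma^+$. The edges of the three types are called opening, neutral and closing. An opening symbol in a word is *matched* with a later closing symbol if the word between them is well bracketed, where only the types of the symbols are considered. The *edge-Dyck shift* of the Dyck graph consists of the bi-infinite paths all of whose matched pairs belong to $R$. Its images under type preserving one-block maps are the *sofic-Dyck shifts*. These include the shifts $D_A$.

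Let $\mathbb Z_+$ be the set of nonnegative integers, and let $\mathbb Z^\infty$ be the free abelian group with basis $\delta_n$, $n\in\mathbb Z_+$. An endomorphism $\phi$ of $\mathbb Z^\infty$ is *recursive* if an algorithm computes the finite sum $\phi(\delta_n)$ from $n$. A $\lambda$-graph system is *recursive* if an algorithm computes its first $l$ levels from $l$. A Kirchberg algebra is a separable, nuclear, simple, purely infinite $C^*$-algebra.

**Theorem 1.1.** *For a unital Kirchberg algebra $\mathcal A$ satisfying the UCT, the following are equivalent.*

1. *$\mathcal A\cong\mathcal O_{\Lambda^{\min}}$ for a mixing edge-Dyck shift $\Lambda$ having a synchronizing word.*
2. *$\mathcal A\cong\mathcal O_{\Lambda^{\min}}$ for a normal sofic-Dyck shift $\Lambda$.*
3. *$\mathcal A\cong\mathcal O_{\mathfrak L}$ for a recursive left-resolving $\lambda$-graph system $\mathfrak L$.*
4. *$K_0(\mathcal A)\cong\operatorname{Coker}\phi$ and $K_1(\mathcal A)\cong\operatorname{Ker}\phi$ for a recursive endomorphism $\phi$ of $\mathbb Z^\infty$.*

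Thus computability is the only obstruction to a presentation by a Dyck graph, as it is for subgroups of finitely presented groups in Higman's theorem [Hi]. There is no condition on the class of the unit. The same construction determines the range for all normal subshifts.

**Theorem 1.2.** *A unital Kirchberg algebra satisfying the UCT is isomorphic to $\mathcal O_{\Lambda^{\min}}$ for a normal subshift $\Lambda$ if and only if its $K_1$-group is free.*

Let $\mathcal D$ be the set of Dyck graphs whose subshifts are normal and whose minimal $\lambda$-graph systems satisfy the simplicity criterion in Lemma 2.1(ii).

**Corollary 1.3.** *Every recursively presented abelian group is the $K_0$-group of the algebra of a Dyck graph in $\mathcal D$. Isomorphism and stable isomorphism of the algebras both define $\Sigma^1_1$-complete subsets of $\mathcal D\times\mathcal D$.*

A decomposition theorem for type preserving conjugacies of edge-Dyck shifts was proved in [BBD2]. Our last theorem shows that neither this nor any other method yields a decision procedure.

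**Theorem 1.4.** *There is no algorithm which, given two Dyck graphs whose subshifts are mixing and have synchronizing words, answers "yes" whenever the subshifts are conjugate by a type preserving map and "no" whenever they are not flow equivalent. In particular, topological conjugacy and flow equivalence of edge-Dyck shifts are undecidable.*

The theorem makes no assertion about the subclasses of sofic shifts or of Markov–Dyck shifts.

The closest earlier realization theorems are those of Szymański [Sz] for infinite graphs and of Katsura [Ka] for topological graphs. Their models are not required to come from a subshift or to have a finite description.

Our proof of Theorem 1.1 rests on the observation that a bracket rule can apply a block map to the whole stack of a pushdown automaton. A path of the automaton can do this only once to a given stack. In the cokernel defining $K_0$, however, block maps can be composed and iterated, and this allows us to run register machines. We use the standard linearization of rational expressions (cf. [Co]), and a device for removing signs that is familiar from graph algebras.

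The proof of Theorem 1.4 adapts an idea of Jalonen and Kari [JK] for cellular automata: a twist over a terminating computation can be removed by a block map. Comparing a word with a mirrored word to encode computations is classical in formal language theory; see [Ko] for the visibly pushdown case.

## 2. The minimal $\lambda$-graph systems

For $\mu\in B_*(\Lambda)$, put
$$\Gamma_l^-(\mu)=\{\nu\in\Sigma^l\mid \nu\mu\in B_*(\Lambda)\}.$$
The word $\mu$ is *$l$-synchronizing* if $\Gamma_l^-(\mu\mu')=\Gamma_l^-(\mu)$ whenever $\mu\mu'$ is admissible. It is *synchronizing* if this holds for all $l$. An infinite irreducible subshift is *normal* if for every admissible $\eta$ and every $k>|\eta|$ there is a $k$-synchronizing word $\nu$ such that $\eta\nu$ is $(k-|\eta|)$-synchronizing ([Ma7]).

The system $\mathfrak L_\Lambda^{\min}$ has the vertex sets
$$V_l=\{\Gamma_l^-(\mu)\mid \mu\text{ is $l$-synchronizing}\}.$$
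For $P\in V_{l+1}$, the vertex $\iota(P)$ is the set of suffixes of length $l$ of the words in $P$. There is an edge labeled $\gamma$ from $\{\nu\mid\nu\gamma\in P\}$ to $P$ whenever the former set is nonempty.

For an endomorphism $\phi$ of an abelian group and an element $\xi$ of the group, write
$$K(\phi,\xi)=(\operatorname{Coker}\phi,\ [\xi],\ \operatorname{Ker}\phi).$$
Note that $K(\phi,\xi)\cong K(\phi,-\xi)$. Row and column operations show that, when $a$ is invertible,
$$K\left(\begin{bmatrix}a&b\\c&d\end{bmatrix},\begin{bmatrix}0\\ \xi\end{bmatrix}\right)\cong K(d-ca^{-1}b,\ \xi).\tag{2.1}$$
For a unital $C^*$-algebra, write $K(\mathcal A)=(K_0(\mathcal A),[1],K_1(\mathcal A))$. By the Kirchberg–Phillips theorem, this triple classifies unital UCT Kirchberg algebras up to isomorphism, and the two groups classify them up to stable isomorphism ([Rø; Theorem 8.4.1]).

For a left-resolving $\lambda$-graph system $\mathfrak L$, put $Z_{\mathfrak L}=\varinjlim(\mathbb Z^{V_l},\iota^*)$. Define an endomorphism of this group by
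$$(\lambda_{\mathfrak L}h)(v)=\sum_{t(e)=v}h(s(e)),\qquad h\in\mathbb Z^{V_l},\ v\in V_{l+1}.$$
The system is *$\lambda$-irreducible* if for $u,v\in V_l$ there is $L$ such that every vertex in $\iota^{-L}(u)$ is the end of a path from $v$. It satisfies *$\lambda$-condition (I)* if from every vertex there are two differently labeled paths with a common end.

**Lemma 2.1** ([Ma2], [Ma3]; cf. [Ma4; Lemma 3.1 and Section 4]).

(i) *The algebra $\mathcal O_{\mathfrak L}$ is unital, separable and nuclear, and satisfies the UCT. One has $K(\mathcal O_{\mathfrak L})\cong K(1-\lambda_{\mathfrak L},1)$, where the class of a vertex projection corresponds to the characteristic function of the vertex.*

(ii) *If $\mathfrak L$ is $\lambda$-irreducible and satisfies $\lambda$-condition (I), then $\mathcal O_{\mathfrak L}$ is simple and purely infinite.*

**Proposition 2.2.** *The implications $(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem 1.1 hold.*

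*Proof.* The language $B_*$ of a sofic-Dyck shift is visibly pushdown ([BBD]). Visibly pushdown languages over a fixed partitioned alphabet are effectively closed under Boolean operations and under taking prefixes, and their emptiness is decidable ([AM]). They are also effectively closed under left quotient by a word $\nu$: one keeps the stack reached after $\nu$ in the finite control.

Hence for $P\subset\Sigma^l$ we can construct an automaton for
$$L_P=\{\mu\in B_*\mid\Gamma_l^-(\mu)=P\}.$$
Now $P\in V_l$ exactly when some word of $L_P$ is not a prefix of a word of $B_*\setminus L_P$. This is decidable. The edges and the map $\iota$ are read off from the sets $P$, so $\mathfrak L_\Lambda^{\min}$ is recursive.

Let $\mathfrak L$ be recursive. A basis of $Z_{\mathfrak L}$ consists of the characteristic functions of the vertices in $V_0$ and of all but the first vertex in each fiber of $\iota$. In this basis $1-\lambda_{\mathfrak L}$ is recursive. If the basis is finite, take the direct sum with the identity of $\mathbb Z^\infty$. Lemma 2.1 now gives (4). ∎

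We will construct subshifts from actions on compact spaces. Let $\Omega$ be a compact metrizable space. Suppose that each $\gamma\in\Sigma$ acts as a continuous map from a clopen set $\operatorname{dom}\gamma\subset\Omega$ into $\Omega$. Words act by composition, the rightmost symbol first. A word is *constant* if its range is one point.

**Lemma 2.3.** *Suppose that for some $\omega_0\in\Omega$ the following hold.*

(a) *Every point is fixed by some symbol.*

(b) *The domains of words separate the points of $\Omega$.*

(c) *The orbit of $\omega_0$ is dense.*

(d) *Every point lies in the domains of two distinct constant words of length $2$ with value $\omega_0$.*

*Then the words with nonempty domain form the language of a mixing normal subshift $\Lambda$ having a synchronizing word. The system $\mathfrak L_\Lambda^{\min}$ is $\lambda$-irreducible with $\lambda$-condition (I). Moreover $K(\mathcal O_{\Lambda^{\min}})\cong K(1-\lambda_\Omega,1)$, where*
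$$(\lambda_\Omega h)(\omega)=\sum_{\gamma:\ \omega\in\operatorname{dom}\gamma}h(\gamma\omega),\qquad h\in C(\Omega,\mathbb Z).$$

*Proof.* The set of words is closed under taking subwords and is extendable on both sides by (a). So it is the language of a subshift $\Lambda$.

Let $u,v$ be admissible. Choose a word $\kappa$ as in (d) with $\kappa v$ admissible, a word $\nu$ with $\nu\omega_0\in\operatorname{dom}u$, and a symbol $\gamma$ fixing $\omega_0$. Then $u\nu\gamma^n\kappa v$ is admissible for every $n$. Hence $\Lambda$ is mixing, and it is infinite by (d).

Put $\Gamma_l(\omega)=\{w\in\Sigma^l\mid\omega\in\operatorname{dom}w\}$. This is a locally constant function of $\omega$. A constant word $\mu$ with value $\omega$ is synchronizing and satisfies $\Gamma_l^-(\mu)=\Gamma_l(\omega)$. For $u,\nu,\kappa$ as above, both $\nu\kappa$ and $u\nu\kappa$ are constant. Therefore $\Lambda$ is normal and $V_l\subset\Gamma_l(\Omega)$. The values of constant words are dense, so $V_l=\Gamma_l(\Omega)$.

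By (a), $\iota(\Gamma_{l+1}(\omega))=\Gamma_l(\omega)$. The edges ending at $\Gamma_{l+1}(\omega)$ correspond to the symbols $\gamma$ defined at $\omega$, and their sources are $\Gamma_l(\gamma\omega)$. By (b) and compactness, every function in $C(\Omega,\mathbb Z)$ factors through some $\Gamma_l$. Thus for $\mathfrak L=\mathfrak L^{\min}_\Lambda$ we have $(Z_{\mathfrak L},\lambda_{\mathfrak L})=(C(\Omega,\mathbb Z),\lambda_\Omega)$, and Lemma 2.1 gives the K-groups.

Given $P\in V_l$, choose $\nu$ with $\Gamma_l(\nu\omega_0)=P$, and put $L=|\nu|+2$. For any $\omega$, the two words $\nu\kappa$ supplied by (d) label paths from $P$ to $\Gamma_{l+L}(\omega)$. This proves both $\lambda$-irreducibility and $\lambda$-condition (I). ∎

## 3. The subshifts $\Lambda_M$ and their $C^*$-algebras

Fix $m\ge1$ and put $\Delta=\{0,1,\dots,m,*\}$. Let $X$ be the set of finite and right infinite words over $\Delta$, including the empty word $\emptyset$. We regard its points as stacks, with the top on the left. Let $[u]$ be the set of words beginning with $u$. These sets and their complements generate a compact topology on $X$.

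Put
$$X'=X\setminus[0],\qquad Z=C(X',\mathbb Z).$$
The group $Z$ has a basis consisting of $\chi_\emptyset=1$ and the characteristic functions $\chi_u$ of $[u]$, where $u$ is nonempty and does not begin with $0$.

A *stack map* is a continuous map $\tau$ from a clopen subset of $X$ into $X$. It defines an endomorphism $\hat\tau$ of $Z$ by
$$(\hat\tau h)(x)=\begin{cases}h(\tau x)&\text{if $\tau x$ is defined and lies in }X',\\0&\text{otherwise.}\end{cases}$$

A *rule* is a partially defined map $f:\Delta\times\Delta\to\Delta$ such that
$$\text{for every $a\in\Delta$ there is $b\in\Delta$ with }f(a,b)=*.\tag{3.1}$$
The following stack maps, for rules $f$ and letters $c\in\Delta$, are called *basic*:
$$\begin{aligned}
F_f(x)&=f(0,x_1)\,f(x_1,x_2)\,f(x_2,x_3)\cdots,\\
\operatorname{push}_c(x)&=cx,\\
\operatorname{pop}_c(bx)&=x\qquad\text{for }b\in\{c,*\}.
\end{aligned}$$
The word $F_f(x)$ stops at the end of $x$ or just before the first undefined term. The identity map is $F_f$ for the rule $f(a,b)=b$.

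Consider a matrix $M=[n_{ij}\hat\tau_{ij}]_{i,j=1}^N$, where the $n_{ij}$ are integers and the $\tau_{ij}$ are stack maps. It acts on $Z^N$. We call $M$ *basic* if all the $\tau_{ij}$ are basic. Put $\zeta=(0,\dots,0,\chi_\emptyset)\in Z^N$. We will construct a subshift whose algebra has the invariant $K(M,\zeta)$.

Let $Q$ consist of control states $p_{i,a}$ and $q_j$, where $1\le i,j\le N$ and $a\in\Delta$. The *moves* are the following partial maps of $Q\times X$, one for each choice of the control states and letters involved.

- (M0) $(q,x)\mapsto(q,x)$, for $q\in Q$.
- (M1) The push $(p_{i,b},x)\mapsto(p_{i,a},bx)$, and its inverse, the pop $(p_{i,a},bx)\mapsto(p_{i,b},x)$.
- (M2) $(q_j,x)\mapsto(q_j,\operatorname{push}_cx)$ and $(q_j,x)\mapsto(q_j,\operatorname{pop}_cx)$.
- (M3) $(p_{i,0},x)\mapsto(q_j,\tau_{ij}x)$.
- (M4) The reset $(q,x)\mapsto(q',\emptyset)$, for $q,q'\in Q$.

For a move $t$ and $h\in C(Q\times X,\mathbb Z)$, let $t^*h$ be $h\circ t$ extended by zero. The identity operator is the sum of the $t^*$ of type (M0). Define an integer combination $H$ of the operators $t^*$ by
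$$\begin{aligned}
(Hh)(p_{i,a},x)&=h(p_{i,a},x)\qquad(a\ne0),\\
(Hh)(p_{i,0},x)&=h_i^\flat(x)+\sum_jn_{ij}\,h(q_j,\tau_{ij}x),\\
(Hh)(q_j,x)&=h(q_j,0x).
\end{aligned}\tag{3.2}$$
Here $h_i^\flat(0y)=h(p_{i,0},y)$, the function $h_i^\flat$ vanishes on $X'$, and undefined terms are zero. Let $\eta$ be the characteristic function of $\{p_{N,0}\}\times X$.

**Lemma 3.1.** $K(H,\eta)\cong K(M,\zeta)$.

*Proof.* Let $Y\cong Z^N$ be the group of functions supported on $\bigcup_i\{p_{i,0}\}\times X'$. For any function $g$, there is a unique $h$ with prescribed values on $\bigcup_j\{q_j\}\times X'$ such that $Hh-g\in Y$. Indeed, the third equation of (3.2) determines $h$ on the sets $\{q_j\}\times[0]$, and the first two then determine it on the sets $\{p_{i,a}\}\times X$.

It follows that $Y$ maps onto $\operatorname{Coker}H$. Taking $g=0$ identifies $H^{-1}(Y)$ with $Z^N$. The elements of $H^{-1}(Y)$ vanish on the sets $\{q_j\}\times[0]$, so the map $H:H^{-1}(Y)\to Y$ is $M$. This identifies the kernels and the cokernels. Finally, $\eta-H\eta$ is the element $\zeta$ of $Y$. ∎

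Write $1-H=A-B$, where $A=\sum a_tt^*$ and $B=\sum b_tt^*$ with integers $a_t\ge2$ and $b_t\ge0$ for all moves $t$. Put $C=1+t_0^*$, where $t_0$ is the move (M0) at $p_{N,0}$. The entries of the matrix
$$\begin{bmatrix}A&B&C\\1&2&1\\2&2&2\end{bmatrix}\tag{3.3}$$
are then given as nonnegative combinations of moves.

Put $\Omega=\{1,2,3\}\times Q\times X$, and call the first coordinate the layer. If $t$ has coefficient $n$ in the $(r,s)$ entry of (3.3), take $n$ distinct symbols acting by $(r,y)\mapsto(s,ty)$. Let $\Sigma$ be the set of all these symbols. Then $\lambda_\Omega$ is the matrix (3.3).

**Proposition 3.2.** *This action satisfies the hypotheses of Lemma 2.3. The resulting subshift $\Lambda_M$ satisfies*
$$K(\mathcal O_{\Lambda_M^{\min}})\cong K(M,\zeta).$$

*Proof.* Put $\omega_0=(1,q_1,\emptyset)$. The diagonal entries of (3.3) contain all moves (M0). This gives (a), and shows that domains distinguish layers and control states. From any layer a move (M0) leads to layer $1$, where all moves are available. Following it by either of two symbols that reset to $\omega_0$ gives (d).

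In a state $p_{i,a}$, the possible sequences of pops (M1) spell out the prefixes of the stack. In a state $q_j$, the maps $\operatorname{pop}_{c_1},\dots,\operatorname{pop}_{c_n}$ can be applied to $x$ in this order exactly when $|x|\ge n$ and $x_s\in\{c_s,*\}$ for all $s\le n$. This too determines $x$, so (b) holds.

A reset followed by pushes reaches every point of layer $1$ with finite stack. Moves (M0) lead from layer $1$ to layer $3$, and from there to layer $2$. Hence (c) holds.

We have
$$1-\lambda_\Omega=\begin{bmatrix}1-A&-B&-C\\-1&-1&-1\\-2&-2&-1\end{bmatrix}.$$
The lower right $2\times2$ block is invertible, and its inverse sends the column $(-1,-2)$ to $(1,0)$. Eliminating this block as in (2.1) leaves $1-A+B=H$. Moreover
$$(1-\lambda_\Omega)(0,0,1)=-(1+\eta,1,1),$$
so the class of the constant function $1$ is $-[(\eta,0,0)]$. Therefore $K(1-\lambda_\Omega,1)\cong K(H,-\eta)\cong K(M,\zeta)$. ∎

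**Proposition 3.3.** *If $M$ is basic, then $\Lambda_M$ is an edge-Dyck shift.*

*Proof.* Write each $\tau_{ij}$ as a map $F_{f_{ij}}$, possibly followed by one $\operatorname{push}_c$ or $\operatorname{pop}_c$.

Take $\{1,2,3\}\times Q$ as the vertex set. Since words act from right to left, a symbol carrying $(r,q,\cdot)$ to $(s,q',\cdot)$ is regarded as an edge from $(s,q')$ to $(r,q)$. Pops are opening, pushes and resets are closing, and the other symbols are neutral. Let $(\alpha,\beta)\in R$ in exactly the following cases.

- (R1) $\beta$ performs a push (M1), and $\alpha$ performs its inverse.
- (R2) $\beta$ performs $\operatorname{push}_b$ and $\alpha$ performs $\operatorname{pop}_c$, each in a move (M2) or (M3), and $b\in\{c,*\}$.
- (R3) $\beta$ performs $(p_{i,b},x)\mapsto(p_{i,a},bx)$, the symbol $\alpha$ performs $\operatorname{pop}_c$ and leaves the control in $q_j$, and $f_{ij}(a,b)\in\{c,*\}$.

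Every vertex carries a neutral loop, so a finite path whose matched pairs lie in $R$ extends to a bi-infinite one. A word with nonempty domain is a path. It therefore suffices to show that a finite path $w$ has nonempty domain if and only if its matched pairs lie in $R$.

Suppose first that $w$ contains no reset. In the order of action, the control stays among the states $p_{i,a}$ for one $i$, makes one move (M3), and then stays at $q_j$. Some of these stages may be absent. Instead of truncating the stack at (M3), write a letter that cannot be popped in each cell where $f_{ij}$ is undefined. This does not affect whether $w$ can be performed. Now every closing symbol creates one cell, every opening symbol removes one, and a matched pair creates and removes the same cell.

While the control is $p_{i,a}$, regard $a$ as written above the top cell. A cell created by the push in (R3) contains $b$, and has $a$ directly above it until it is removed or (M3) occurs. The move (M3) changes its content to $f_{ij}(a,b)$. A cell created in (M2) or (M3) is never changed. Hence, once the run reaches a matched opening symbol, that symbol can be performed exactly when its pair lies in $R$.

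The unmatched opening symbols remove cells of the initial stack. They cannot be performed if that stack is empty. For a suitable initial stack, however, they can all be performed:

- If the run starts at $q_j$, take $***\cdots$.
- If it starts at $p_{i,b_0}$, let $b_1,\dots,b_r$ be the letters required by the unmatched pops (M1), and begin the stack with $b_1\cdots b_r$. If the run passes to $q_j$, use (3.1) to continue the stack so that $f_{ij}(b_s,b_{s+1})=*$ for all $s\ge r$. After (M3), all the remaining initial cells contain $*$.

Thus a path without resets has nonempty domain exactly when its matched pairs lie in $R$. It is defined on the empty stack exactly when, in addition, it has no unmatched opening symbol.

A general path has the form $w_r\kappa_r\cdots w_1\kappa_1w_0$, where the $\kappa_s$ are its resets. Its domain is nonempty exactly when that of $w_0$ is nonempty and $w_1,\dots,w_r$ are defined on the empty stack. If some $w_s$ with $s\ge1$ has an unmatched opening symbol, then $\kappa_s$ is matched, and that pair is not in $R$. Otherwise every matched pair lies inside one of the $w_s$. The assertion follows. ∎

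## 4. K-theory

We now find the triples $K(M,\zeta)$ of basic matrices. An endomorphism of $Z$ is called *rational* if it has the form $uM^{-1}v$, where $M$ is a basic matrix that is bijective on $Z^N$, $u$ is an integer row and $v$ is an integer column.

**Lemma 4.1.** *The rational operators form a ring containing $\hat\tau$ for every basic map $\tau$. The inverse of a bijective rational operator is rational. For every rational $T$ there is a basic matrix $\widetilde M$ with $K(\widetilde M,\zeta)\cong K(T,\chi_\emptyset)$.*

*Proof.* The operator $\hat\tau$ is an entry of the inverse of $\left[\begin{smallmatrix}1&-\hat\tau\\0&1\end{smallmatrix}\right]$. For $T=uM^{-1}v$ and $T'=u'M'^{-1}v'$ one has
$$T\pm T'=\begin{bmatrix}u&\pm u'\end{bmatrix}\begin{bmatrix}M&0\\0&M'\end{bmatrix}^{-1}\begin{bmatrix}v\\v'\end{bmatrix},\qquad
TT'=\begin{bmatrix}u&0\end{bmatrix}\begin{bmatrix}M&-vu'\\0&M'\end{bmatrix}^{-1}\begin{bmatrix}0\\v'\end{bmatrix}.$$
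Put $\widetilde M=\left[\begin{smallmatrix}M&v\\-u&0\end{smallmatrix}\right]$. The last assertion is (2.1). If $T$ is bijective, so is $\widetilde M$, and $T^{-1}$ is the lower right entry of $\widetilde M^{-1}$. ∎

In particular, if $T$ is rational and every element of $Z$ is killed by a power of $T$, then $(1-T)^{-1}=\sum_{n\ge0}T^n$ is rational.

Fix $k\ge2$ and take $m=k+2$. For $n\in\mathbb Z_+^{k+1}$ put
$$w(n)=1^{n_1+1}\,2^{n_2+1}\cdots(k+1)^{n_{k+1}+1}\,m,\qquad \langle n\rangle=\chi_{w(n)},$$
where exponents denote repetition of a letter. For $1\le j\le k+1$, let $e_j$ be the coordinate projection of $Z$ onto the span of the $\langle n\rangle$ with $n_i=0$ for all $i>j$. Let $e_\emptyset$ be the coordinate projection onto $\mathbb Z\chi_\emptyset$.

We identify $\mathbb Z_+^k$ with $\mathbb Z_+^k\times\{0\}$. For $i\le k$, define operators $\operatorname{inc}_i$ and $\operatorname{dec}_i$ on the vectors $\langle n\rangle$, $n\in\mathbb Z_+^k$, by raising and lowering $n_i$ by one, with $\operatorname{dec}_i\langle n\rangle=0$ if $n_i=0$. They are zero on all other basis vectors.

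**Lemma 4.2.** *The operators $e_\emptyset$, $e_j$, $\operatorname{inc}_i$ and $\operatorname{dec}_i$ are rational. So is the operator $J$ that sends $\chi_\emptyset$ to $\langle0,\dots,0\rangle$ and kills the other basis vectors.*

*Proof.* A partial map $g:\{0,\dots,m\}\times\{1,\dots,m\}\to\{1,\dots,m\}$ becomes a rule on setting $g(a,0)=*$ for all $a\in\Delta$. Then $F_g(X)\subset X'$. For a nonempty word $v$ over $\{1,\dots,m\}$ we have
$$\hat F_g\chi_v=\sum\{\chi_u\mid u\in\{1,\dots,m\}^{|v|},\ F_g(u)=v\}.\tag{4.1}$$

Let $U\subset\{0,\dots,m\}\times\{1,\dots,m\}$. Call $u$ a $U$-word if all consecutive pairs of letters in $0u$ lie in $U$. Take $g(a,b)=b$ with domain $U$. The word $F_g(x)$ begins with the longest prefix of $x$ that is a $U$-word, and then either stops or continues with $*$. Since $g(a,*)$ is undefined, $F_g^2(x)$ is exactly that prefix. So $\hat F_g^2$ is the coordinate projection onto the span of the $\chi_u$ for $U$-words $u$.

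The empty set $U$ gives $e_\emptyset$. The operator $e_j$ is the difference of the projections for
$$U=\{(a,a+1)\mid0\le a\le k+1\}\cup\{(a,a)\mid1\le a\le j\}$$
and for $U\setminus\{(k+1,m)\}$.

For $1\le c\le m$, put $l_c=\widehat{\operatorname{pop}}_c-\widehat{\operatorname{pop}}_*$. Then $l_c\chi_v=\chi_{cv}$ for nonempty $v$, and $l_c\chi_\emptyset=\chi_c-\chi_{c0}$. Hence
$$J=e_1l_1l_2\cdots l_me_\emptyset,\qquad \operatorname{inc}_1=l_1e_k,\qquad \operatorname{dec}_1=e_k\,\widehat{\operatorname{push}}_1\,e_k$$
are rational.

It remains to rotate the coordinates. Put $g(0,1)=1$, $g(k+1,m)=m$, and $g(a,b)=a$ for $1\le a,b\le k+1$. If $n_{k+1}>0$, then
$$F_g(w(n))=w(n_1+1,n_2,\dots,n_k,n_{k+1}-1).$$
If $n_{k+1}=0$, the image is not of the form $w(n')$. By (4.1), the operator $\theta=e_{k+1}\hat F_ge_{k+1}$ moves one unit from the first coordinate to the last, and kills $\langle n\rangle$ when $n_1=0$. Thus $(1-\theta)^{-1}$ exists and is rational.

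Next put $g'(a,b)=a+1$ for $0\le a\le k+1$ and $1\le b\le m$. Then
$$F_{g'}(w(n_1,\dots,n_k,0))=w(0,n_1,\dots,n_k).$$
So $\theta'=e_k\hat F_{g'}e_{k+1}$ sends $\langle0,n_1,\dots,n_k\rangle$ to $\langle n_1,\dots,n_k,0\rangle$, and kills the vectors with positive first coordinate. Consequently $\rho=\theta'(1-\theta)^{-1}e_k$ satisfies
$$\rho\langle n_1,\dots,n_k,0\rangle=\langle n_2,\dots,n_k,n_1,0\rangle.$$
We obtain $\operatorname{inc}_i=\rho^{k-i+1}\operatorname{inc}_1\rho^{i-1}$, and likewise $\operatorname{dec}_i$. ∎

A *program* on $k$ registers is built from the instructions $n_i:=n_i+1$ and $n_i:=\max(n_i-1,0)$ by concatenation and by loops "while $n_i\ne0$ do $\Pi$". Call a program *total* if it and all its subprograms halt from every initial content of the registers. A total program $\Pi$ defines an operator $[\Pi]$ by $\langle n\rangle\mapsto\langle\Pi(n)\rangle$ for $n\in\mathbb Z_+^k$, and by zero on the other basis vectors.

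**Lemma 4.3.** *The operator of a total program is rational. Every total recursive function is computed by a total program on sufficiently many registers.*

*Proof.* Put $\pi_i=\operatorname{inc}_i\operatorname{dec}_i$. The two instructions give $\operatorname{inc}_i$ and $\operatorname{dec}_i+e_k-\pi_i$, and concatenation gives products. If the loop "while $n_i\ne0$ do $\Pi$" is total, then every basis vector is killed by a power of $[\Pi]\pi_i$. The operator of the loop is
$$(e_k-\pi_i)(1-[\Pi]\pi_i)^{-1}.$$
The first assertion follows by induction.

A primitive recursive function can be computed using only loops whose body lowers the tested register once and does not otherwise change it (cf. [MR]). Such programs are total. We may assume that they preserve their arguments and clear their work registers before use.

By Kleene's normal form theorem ([Ro]), a total recursive function has the form $U(\min\{t\mid P(n,t)=0\})$ with $U$ and $P$ primitive recursive. Replacing $P(n,t)$ by $\min_{s\le t}P(n,s)$, we may assume that for each $n$ it vanishes for all large $t$. The loop
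$$\text{while }z\ne0\text{ do }\bigl(t:=t+1;\ z:=P(n,t)\bigr)$$
then halts from every content of the registers. Precede it by $t:=0$ and $z:=P(n,0)$, and follow it by the computation of $U(t)$. ∎

**Proposition 4.4.** *For a recursive endomorphism $\phi$ of $\mathbb Z^\infty$ and $\xi\in\mathbb Z^\infty$, there is a basic matrix $M$ with $K(M,\zeta)\cong K(\phi,\xi)$. It can be computed from $\xi$ and an algorithm for $\phi$.*

*Proof.* Write $\phi=\phi_+-\phi_-$, where
$$\phi_\pm(\delta_n)=\sum_{0\le j<r_\pm(n)}\delta_{s_\pm(n,j)}$$
with total recursive functions $r_\pm$ and $s_\pm$. For $k$ large, Lemma 4.3 gives total programs such that
$$\Pi_\pm(n,0,\dots,0)=(n,r_\pm(n),0,\dots,0),\qquad \Pi'_\pm(n,j,0,\dots,0)=(s_\pm(n,j),0,\dots,0).$$
Identify $\mathbb Z^\infty$ with $e_1Z$ by $\delta_n=\langle n,0,\dots,0\rangle$. Then
$$\phi_\pm e_1=[\Pi'_\pm]\operatorname{dec}_2(1-\operatorname{dec}_2)^{-1}[\Pi_\pm]e_1,$$
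so $\phi e_1$ is rational.

For $\xi=\sum\xi_n\delta_n$, put $J_\xi=\sum\xi_n\operatorname{inc}_1^nJ$. Consider the rational operator
$$T=(1-e_1)-J_\xi+\phi e_1=\begin{bmatrix}1&0\\-J_\xi&\phi\end{bmatrix}\quad\text{on }(1-e_1)Z\oplus e_1Z.$$
Since $T\chi_\emptyset=\chi_\emptyset-\xi$, formula (2.1) gives $K(T,\chi_\emptyset)=K(T,\xi)\cong K(\phi,\xi)$. Now apply Lemma 4.1. All the matrices are produced by explicit formulae from the programs, so the construction is effective. ∎

*Proof of Theorem 1.1.* The implication $(1)\Rightarrow(2)$ is clear, and Proposition 2.2 gives $(2)\Rightarrow(3)\Rightarrow(4)$. Assume (4), and choose $\xi$ with $K(\mathcal A)\cong K(\phi,\xi)$. Take $M$ as in Proposition 4.4. By Propositions 3.2 and 3.3, $\Lambda_M$ is a mixing edge-Dyck shift with a synchronizing word. Its algebra is a unital UCT Kirchberg algebra with invariant $K(\mathcal A)$, and is therefore isomorphic to $\mathcal A$. ∎

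*Proof of Theorem 1.2.* The group $K_1(\mathcal O_{\mathfrak L})$ is a subgroup of the free abelian group $Z_{\mathfrak L}$, so it is free.

Conversely, let $K_1(\mathcal A)$ be free. Choose a surjection $\mathbb Z^\infty\to K_0(\mathcal A)$ whose kernel $G$ has infinite rank. The composite
$$\phi:\mathbb Z^\infty\cong G\oplus K_1(\mathcal A)\to G\subset\mathbb Z^\infty$$
satisfies $K(\phi,\xi)\cong K(\mathcal A)$ for some $\xi$. It is recursive relative to some set $S\subset\mathbb Z_+$.

Define $\tau_S(x)=1^{n+1}$ if $x$ begins with $1^{n+1}2$ for some $n\notin S$, and $\tau_S(x)=x$ otherwise. This is a stack map, because the first $l$ letters of its value depend only on the first $l$ letters of $x$. The operator $\hat\tau_Se_k$ is the projection onto the span of the $\langle n\rangle$, $n\in\mathbb Z_+^k$, with $n_1\in S$.

Add $\tau_S$ to the basic maps. Using the rotation $\rho$, the instructions "if $n_i\in S$ then $n_j:=n_j+1$" then have rational operators. With the normal form theorem relative to $S$, the proofs of Lemma 4.3 and Proposition 4.4 give a matrix $M$ with $K(M,\zeta)\cong K(\mathcal A)$. Proposition 3.2 holds for arbitrary stack maps, so $\mathcal O_{\Lambda_M^{\min}}\cong\mathcal A$. ∎

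*Proof of Corollary 1.3.* Let $G$ be the quotient of $\mathbb Z^\infty$ by a recursive sequence of relators $r_0,r_1,\dots$. Put $\phi(\delta_{2n})=r_n$, $\phi(\delta_{2n+1})=0$ and $\xi=0$. From the presentation we can then compute a Dyck graph in $\mathcal D$ whose algebra has the invariant $(G,0,\mathbb Z^\infty)$. Two such algebras are isomorphic, or stably isomorphic, exactly when the groups are isomorphic.

Downey and Montalbán [DM] proved that the isomorphism problem for computable torsion-free abelian groups is $\Sigma^1_1$-complete. The addition table of such a group is a recursive presentation. Hence both of our problems are $\Sigma^1_1$-hard.

In the other direction, the language of an edge-Dyck shift is uniformly arithmetical in its Dyck graph. So membership in $\mathcal D$ is arithmetical, and the triples in Lemma 2.1 have uniformly arithmetical presentations. The existence of an isomorphism between such triples, or between the pairs of groups, is a $\Sigma^1_1$ condition. The Kirchberg–Phillips theorem completes the proof. ∎

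## 5. Topological conjugacy and flow equivalence

For a subshift $\Lambda$, let $\partial\Lambda$ be the subshift of points containing no synchronizing word (cf. Thomsen's derived shift [Th]). For periodic orbits $p,q$ of $\partial\Lambda$, write $p\to q$ if some point of $\partial\Lambda$ is left asymptotic to $p$ and right asymptotic to $q$.

**Lemma 5.1.** *If $\Lambda$ and $\Lambda'$ are flow equivalent, then the periodic orbits of $\partial\Lambda$ and of $\partial\Lambda'$, with the relation $\to$, form isomorphic directed graphs.*

*Proof.* Flow equivalence is generated by conjugacies and by expansions $\gamma\mapsto\gamma\diamond$, where $\diamond$ is a new symbol ([PS]). Both operations respect periodic orbits and asymptotic behavior. So it suffices to see that they commute with $\partial$. Recall that an admissible word containing a synchronizing word is synchronizing.

Let a conjugacy $\Phi$ and its inverse have radius $r$. If $x_{[-n,n]}$ is synchronizing and $n\ge r$, then so is $\Phi(x)_{[-n-r,n+r]}$. Indeed, two points containing the latter word can be spliced by splicing their preimages. Under an expansion, a nonempty word is synchronizing exactly when its expansion is. ∎

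Let $\mathsf T$ be a deterministic Turing machine with a one-sided tape, blank letter $b$, initial state $s_0$ and two halting states $s_+,s_-$. Let $\Theta$ be the alphabet consisting of the tape letters, two markers $\vdash,\dashv$, a filler $\square$, and the *heads* $(s,a,\epsilon)$. Here $s$ is a state, $a$ is a tape letter and $\epsilon\in\{0,1\}$ is an extra *bit*. A *configuration* is a word $\vdash uhv\dashv$, where $h$ is a head and $u,v$ are words of tape letters.

An instruction that replaces $(s,a)$ by $(s',a')$ gives the following *steps*, for all tape letters $c$ and bits $\epsilon$:
$$\begin{aligned}
&(s,a,\epsilon)\,c\Rightarrow a'(s',c,\epsilon),\qquad (s,a,\epsilon)\dashv\square\Rightarrow a'(s',b,\epsilon)\dashv&&\text{if it moves right},\\
&c\,(s,a,\epsilon)\Rightarrow(s',c,\epsilon)\,a'&&\text{if it moves left}.
\end{aligned}$$
The two sides of a step have equal length. A configuration has at most one successor, a filler being supplied when needed. The successor has the same bit and is not shorter.

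For $\epsilon\in\{0,1\}$, define three finite sets of *tiles*.

- $\mathcal T_0$ consists of the words $\square$ and $\vdash(s_0,b,\epsilon)\dashv$.
- $\mathcal T_2$ consists of all steps, with either bit, and the trivial pairs $d\Rightarrow d$ for $d\in\Theta$.
- $\mathcal T_4$ consists of the heads $(s_+,a,0)$ and the letters that are not heads.

Only $\mathcal T_0$ depends on $\epsilon$. Let $\pi_1$ and $\pi_3$ assign to a tile of $\mathcal T_2$ its left and right side. On $\mathcal T_0$ let $\pi_1$ be the identity, and on $\mathcal T_4$ let $\pi_3$ be the identity.

We form a Dyck graph, starting from vertices $o,v_0,\dots,v_4$. In the following, $i$ is even and $j$ is odd.

- For each tile of $\mathcal T_i$, attach at $v_i$ a separate cycle of opening edges, one for each position in the tile. For such an edge $e$ and $|i-j|=1$, let $\pi_j(e)\in\Theta$ be the corresponding letter.
- At $v_j$, attach a closing loop $d^{(j)}$ for every $d\in\Theta$.
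- Add opening edges $\alpha_i$ from $o$ to $v_i$, and closing edges $\beta_j$ from $v_j$ to $o$.
- Add neutral edges $\#_{ij}$ from $v_i$ to $v_j$ for $|i-j|=1$, and a neutral loop at $o$.

The relation $R$ consists of the pairs $(\alpha_i,\beta_j)$ and $(e,\pi_j(e)^{(j)})$. Denote the edge-Dyck shift by $\Lambda_\epsilon$. Apart from the neutral loop, the admissible first return paths at $o$ are the *code words*
$$\alpha_i\,e_1\cdots e_n\,\#_{ij}\,\pi_j(e_n)^{(j)}\cdots\pi_j(e_1)^{(j)}\,\beta_j,\tag{5.1}$$
where $e_1\cdots e_n$ is a possibly empty concatenation of cycles at $v_i$. For $0\le r\le4$, let $Y_r$ be the irreducible shift of finite type formed by the cycles or loops attached at $v_r$.

**Lemma 5.2.** *Every admissible word of $\Lambda_\epsilon$ occurs in a concatenation of admissible first return paths. The subshift is mixing and has a synchronizing word. The subshift $\partial\Lambda_\epsilon$ consists of $Y_0,\dots,Y_4$ and the orbits of the points*
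$$\cdots e_2e_1\,\#_{ij}\,\pi_j(e_1)^{(j)}\pi_j(e_2)^{(j)}\cdots.\tag{5.2}$$

*Proof.* The listed points are exactly those that avoid $o$. If a point has a first visit to $o$, the bracket rule forces its past to consist of loops at some $v_j$ followed by $\beta_j$. If it has a last visit, its future consists of some $\alpha_i$ followed by cycles at $v_i$. Because of the trivial tiles, every word in the loops at $v_j$ occurs just before $\beta_j$ in a code word. This proves the first assertion. Mixing follows by using the loop at $o$.

No matched pair straddles a visit to $o$, so two points may be spliced at such a visit. Hence every edge incident with $o$ is synchronizing.

Conversely, a word in a point avoiding $o$ occurs in a word $c$ such that $\alpha_ic\beta_j$ is a code word. For a suitable $d$, both $\alpha_ic$ and $cd^{(j)}$ are admissible, while $\alpha_icd^{(j)}$ is not. So neither $c$ nor any of its subwords is synchronizing. ∎

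**Proposition 5.3.** *If $\mathsf T$ reaches $s_+$ from the blank tape, then $\Lambda_0$ and $\Lambda_1$ are not flow equivalent.*

*Proof.* By Lemma 5.2, the graph of Lemma 5.1 has five strongly connected components, corresponding to $Y_0,\dots,Y_4$. Read the periodic orbits of $Y_1$ and $Y_3$ backwards, as periodic sequences over $\Theta$. By (5.2), the arrows between different components are
$$p\to\pi_j(p),\qquad p\subset Y_i,\quad i\text{ even},\quad |i-j|=1.$$
We call these arrows *links* and disregard their direction. They arrange the components in a chain with ends $Y_0$ and $Y_4$. Let $\nu_\epsilon$ be the number of orbits in an end component that are joined by a sequence of links to the other end component. Flow equivalence would imply $\nu_0=\nu_1$.

The set of bits occurring in an orbit is preserved by links. For $\epsilon=1$, every periodic orbit of $Y_0$ other than $\square^\infty$ contains the bit $1$, and no orbit of $Y_4$ does. Since each side of a step contains a head, $\square^\infty$ is joined only to its copies in the other components. Hence $\nu_1=2$.

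Let $\epsilon=0$, and let $c_0,\dots,c_r$ be the configurations of the run with bit $0$. For $n>|c_r|$, put $y_t=(c_t\square^{\,n-|c_t|})^\infty$. Trivial tiles join the copies of $y_t$ in $Y_1$ and $Y_3$. Using one step in each period joins $y_t$ in $Y_1$ to $y_{t+1}$ in $Y_3$. Moreover $y_0$ is linked to $Y_0$, and $y_r$ is linked to $Y_4$. Different $n$ give different orbits, so $\nu_0=\infty$. ∎

**Proposition 5.4.** *If $\mathsf T$ reaches $s_-$ from the blank tape, then $\Lambda_0$ and $\Lambda_1$ are conjugate by a type preserving map.*

*Proof.* Let $\mathcal C$ be the set of configurations, with either bit, from which the machine reaches the final configuration of this run. It is finite, since steps do not shorten configurations. It is closed under changing the bit, contains the initial configurations, and contains no configuration with state $s_+$. By determinism, a configuration having a successor lies in $\mathcal C$ exactly when its successor does.

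For a word $u$ over $\Theta$, let $\psi(u)$ be obtained by changing the bit of every head that lies in a subword belonging to $\mathcal C$. The map $\psi$ is an involution. Since $\mathcal C$ is finite, it is given by a local rule of bounded radius.

Consider a finite sequence of tiles of $\mathcal T_2$, with left side $u$ and right side $v$. Let $t$ be one of these tiles that contains a head. We claim that $\psi$ changes this head in $u$ exactly when it changes it in $v$.

Suppose that on one side the head lies in a configuration $c$. Any other step meeting $c$ would have its own head outside $c$. On that side it would therefore contain either $\vdash$, or $\dashv$ to the left of its head. No side of a step has this form, so all the other tiles meeting $c$ are trivial. If $t$ is trivial, then $c$ occurs at the same place on the other side. If $t$ is a step, its side lies within $c$, except possibly for one final filler. So on the other side the head lies in the successor of $c$, or in a configuration whose successor is $c$. The claim follows.

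We now transform a code word (5.1) by transforming its sequence of tiles.

- For $i=2$, change the bit in the tiles singled out by the claim.
- For $i=0$, change the bit in every initial configuration.
- For $i=4$, change nothing.

In all three cases the word $\pi_j(e_1\cdots e_n)$ is replaced by its image under $\psi$. Hence the closing half of the code word is transformed by the mirror image of $\psi$, independently of $i$.

We obtain a bijection from the code words of $\Lambda_0$ to those of $\Lambda_1$ that preserves lengths and types. It and its inverse are given by local rules of bounded radius. Let these rules fix the loop at $o$. By the first assertion of Lemma 5.2, they define mutually inverse block maps between $\Lambda_0$ and $\Lambda_1$. ∎

*Proof of Theorem 1.4.* The two Dyck graphs can be computed from $\mathsf T$. By Lemma 5.2 and Propositions 5.3 and 5.4, an algorithm as in the theorem would separate the machines that reach $s_-$ from those that reach $s_+$. These two sets are recursively inseparable ([Ro]). ∎

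## 6. Examples

**Example 1 (Finitely generated K-groups).** For $\phi(\delta_n)=\delta_{n+1}$, one has $K(\phi,\delta_0)=(\mathbb Z,1,0)$. Hence the Cuntz algebra $\mathcal O_\infty$ is the algebra of a mixing edge-Dyck shift. Direct sums of diagonal matrices, forward shifts and backward shifts give every unital UCT Kirchberg algebra with finitely generated K-groups and torsion-free $K_1$. Unlike the case of Cuntz–Krieger algebras, the ranks of $K_0$ and $K_1$ are independent.

**Example 2 (The rational numbers).** The map $\phi(\delta_n)=\delta_n-(n+1)\delta_{n+1}$ has $K(\phi,\delta_0)=(\mathbb Q,1,0)$. So the tensor product of $\mathcal O_\infty$ with the universal UHF algebra comes from a finite Dyck graph.

**Example 3 (Sets of primes).** Let $S$ be a set of primes and put $G_S=\bigoplus_{p\in S}\mathbb Z/p\mathbb Z$. By Theorem 1.2, the pair $(G_S,0)$ is always the K-theory of a normal subshift. It is the K-theory of a normal edge-Dyck shift if and only if $S$ is recursively enumerable.

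For sufficiency, take $\phi$ diagonal, with $n$-th entry $p$ if $p$ is first enumerated at stage $n$, and $1$ otherwise. For necessity, use the proof of Proposition 2.2. If $\phi$ is injective, its cokernel has an element of order $p$ exactly when $\phi(y)\in p\mathbb Z^\infty$ for some $y\notin p\mathbb Z^\infty$. For recursive $\phi$, this is a recursively enumerable condition on $p$.

On the other hand, $G_S$ is recursively presented whenever the complement of $S$ is recursively enumerable, and then $(G_S,\mathbb Z^\infty)$ occurs. Thus condition (4) of Theorem 1.1 does not split into separate conditions on $K_0$ and $K_1$.

**Example 4 (Recognizing $\mathcal O_2$).** Given a Turing machine, put $\phi(\delta_n)=2\delta_n$ if it halts at exactly step $n$, and $\phi(\delta_n)=\delta_n$ otherwise. Take $\xi=0$. The algebra of the resulting Dyck graph is $M_2(\mathcal O_3)$ if the machine halts, and $\mathcal O_2$ if it does not. Hence it is undecidable whether the algebra of a Dyck graph in $\mathcal D$ is $\mathcal O_2$, even when it is known to be one of these two algebras.
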